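\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability of concentrated vortices in a stream]
{Stability of steady Euler flows with any number of concentrated vortices in a stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady planar Euler flows with $k$ concentrated vortices near a local minimum of the Kirchhoff--Routh function, in a bounded vessel with a through-flow or in an infinite channel with impermeable walls. We prove their nonlinear stability for all positive time, for every $k$, all signs and general core profiles, under a geometric condition on the limiting point vortex flow. The condition holds, for example, when any two vortices of the same sign are separated by a streamline running from the inlet to the outlet. It can be realized in every smooth simply-connected vessel, and in suitable channels with arbitrarily small flux. In the channels we obtain stable steady flows that are saddle points of the energy on their isovortical surface, so that no function of the energy and the Casimirs is a Lyapunov function for them.
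\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Two-dimensional Euler equation with a stream}
Let $D\subset\mathbb R^2$ be a smooth simply-connected domain, and let $q\in C^\infty(\bar D)$ be bounded and harmonic. We treat two situations together.
\begin{itemize}
\item \emph{Vessel}: $D$ is bounded and $q$ is arbitrary.
\item \emph{Channel}: outside a large disk, $D$ coincides with a finite union of straight half-strips with disjoint closures, and $q$ is constant on each component of $\partial D$.
\end{itemize}
Write $x=(x^1,x^2)$ and $\nabla^\perp=(\partial_{x^2},-\partial_{x^1})$, and let $\G$ be the inverse of $-\Delta$ in $D$ with zero boundary values. The vorticity $\omega$ and the velocity $\mathbf v$ of an ideal fluid obey
\begin{equation}\label{euler}
\partial_t\omega+\mathbf v\cdot\nabla\omega=0,\qquad
\mathbf v=\nabla^\perp\psi_\omega,\qquad \psi_\omega=q+\G\omega .
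\end{equation}
The normal velocity on $\partial D$ is that of the irrotational stream $\nabla^\perp q$. In a vessel, fluid may enter and leave, and we take the entering fluid to be irrotational. This is Yudovich's flow-through problem \cite{Y2}. The vessel is \emph{closed} if $q=0$. In a channel the walls are impermeable, and \eqref{euler} is the ordinary conservative Euler equation with prescribed fluxes through the ends.

Our notation is as follows.
\begin{itemize}
\item $|A|$ is the Lebesgue measure of $A$.
\item Two nonnegative functions are \emph{rearrangements} of each other if their superlevel sets at each positive height have equal measure.
\item $G(x,y)=-\frac1{2\pi}\ln|x-y|-h(x,y)$ is the Green function of $D$, and $H(x)=h(x,x)$ is the Robin function.
\item $p\in(2,+\infty)$ is a fixed exponent, $X=L^1(D)\cap L^p(D)$, and $\|f\|=\|f\|_{L^1}+\|f\|_{L^p}$. Distances between functions are taken in this norm.
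\item The energy is
\[
E(\omega)=\frac12\int_D\omega\G\omega\,dx+\int_Dq\,\omega\,dx .
\]
\end{itemize}

Let $\mathbf v$ be a bounded continuous divergence-free field on $[0,\infty)\times\bar D$ that is log-Lipschitz in $x$. For $a\in D$, let $\Phi_t(a)$ be the particle path starting from $a$, \emph{stopped} at the first time $\tau(a)\in(0,\infty]$ at which it reaches $\partial D$. If the boundary is impermeable, then $\tau\equiv\infty$. On $\{\tau>t\}$ the map $\Phi_t$ is injective and preserves measure. For $f\in X$ put
\[
f^t=f\circ\Phi_t^{-1}\ \text{ on }\Phi_t(\{\tau>t\}),\qquad f^t=0\ \text{ elsewhere in }D .
\]
The map $f\mapsto f^t$ is linear and does not increase any $L^r$ norm.

\begin{definition}\label{soldef}
A \emph{solution} of \eqref{euler} with initial vorticity $\omega_0\in L^1\cap L^\infty(D)$ is a curve $\omega\in C([0,\infty);X)$, bounded in $L^1\cap L^\infty(D)$, such that $\omega(t)=\omega_0^t$ for the particle paths of $\nabla^\perp\psi_{\omega(t)}$.
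\end{definition}

In a closed vessel this is Yudovich's solution \cite{Y1}. Solutions exist in all our cases (Lemma \ref{exist}). We shall not need uniqueness, since our results hold for every solution.

\subsection{Steady solution and stability}
A bounded function $\omega$ with compact support in $D$ is called \emph{steady} if
\begin{equation}\label{steady}
\int_D\omega\,\nabla^\perp\psi_\omega\cdot\nabla\zeta\,dx=0\qquad\text{for all }\zeta\in C_c^\infty(D).
\end{equation}

\begin{definition}
A set $\M$ of steady solutions is \emph{stable} if for each $\epsilon>0$ there is $\delta>0$ such that every solution with $\dist(\omega_0,\M)<\delta$ satisfies $\dist(\omega(t),\M)<\epsilon$ for all $t\ge0$.
\end{definition}

There is no restriction on the sign, the support or the symmetry of the perturbation, and $\delta$ does not depend on $\|\omega_0\|_{L^\infty}$. If that norm is bounded by a fixed constant, then smallness of the perturbation in $L^1$ is enough, by interpolation.

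\subsection{Steady Euler flows with concentrated vorticity}
Fix nonzero real numbers $\kappa_1,\dots,\kappa_k$, with signs $\sigma_1,\dots,\sigma_k$. Point vortices of these strengths, placed at $z=(z_1,\dots,z_k)$, have the stream function
\[
\Psi_z=q+\sum_{i=1}^k\kappa_iG(\cdot,z_i).
\]
Their equilibria are the critical points of the Kirchhoff--Routh function
\[
W(z)=\frac12\sum_i\kappa_i^2H(z_i)-\sum_{i<j}\kappa_i\kappa_jG(z_i,z_j)-\sum_i\kappa_iq(z_i).
\]
Let $B_1,\dots,B_k\subset D$ be pairwise disjoint compact sets, each the closure of a smooth domain. We assume:
\begin{itemize}
\item[(H1)] The set $Z$ of minimum points of $W$ on $B_1\times\dots\times B_k$ lies in the interior of this product.
\end{itemize}
The main example is an isolated local minimum point $\bar z$ of $W$, with $B_i$ a small disk centered at $\bar z_i$.

For small $\e>0$, let $\Pi^1_\e,\dots,\Pi^k_\e$ be nonnegative, radial, nonincreasing functions on $\mathbb R^2$ such that, for a fixed constant $M$,
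\begin{equation}\label{profile}
\Pi^i_\e(x)=0\ \text{ for }|x|>\e,\qquad \Pi^i_\e\le M\e^{-2},\qquad
a_i:=\int\Pi^i_\e\,dx\to|\kappa_i|\ \text{ as }\e\to0 .
\end{equation}
Let $\K_\e$ consist of the sums $w_1+\dots+w_k$ in which $w_i$ vanishes outside $B_i$ and $\sigma_iw_i$ is a rearrangement of $\Pi^i_\e$. Let $\M_\e$ be the set of maximizers of $E$ over $\K_\e$. The $i$-th \emph{core} of $\omega$ is $A_{\omega,i}=\{x\in B_i:\omega(x)\ne0\}$.

\begin{theorem}[Existence]\label{thmex}
Assume {\rm(H1)}. For small $\e$, $\M_\e$ is a nonempty compact subset of $X$ consisting of steady solutions. For each $\omega\in\M_\e$ there are points $\xi_i\in B_i$ such that
\begin{gather}
|x-\xi_i|\le C\e\qquad\text{for a.e. }x\in A_{\omega,i},\label{core}\\
\Big|\sigma_i\psi_\omega(x)-\frac{a_i}{2\pi}\ln\frac1{\max\{\e,|x-\xi_i|\}}\Big|\le C\qquad\text{for }x\in B_i,\label{psi}
\end{gather}
where $C$ is independent of $\e$ and $\omega$. The distance from $(\xi_1,\dots,\xi_k)$ to $Z$ tends to $0$ with $\e$, uniformly in $\omega$.
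\end{theorem}

In substance this is due to Turkington \cite{T} and Elcrat--Miller \cite{EM}; see also Wang \cite{W}. Section 6 contains a short proof of the version stated here.

\subsection{Stability result}
Wang \cite{W} proved that in a closed vessel $\M_\e$ is stable if $k=1$, or if $k=2$ and $\kappa_1\kappa_2<0$, and asked what happens for more vortices. The obstacle is that two of them then have the same sign, and moving vorticity from one to the other can raise the energy. We show that a stream can rule out this exchange for all time.

A \emph{cross-cut} is a smooth simple compact arc in $\bar D$ that meets $\partial D$ exactly at its two end points. It divides $D$ into two components.

\begin{definition}
A cross-cut $\Gamma$ is a \emph{gate} for a stream function $\psi$ if the derivative of $\psi$ along $\Gamma$ vanishes nowhere, end points included. The field $\nabla^\perp\psi$ then crosses $\Gamma$ in one direction only, from the \emph{upstream} component of $D\setminus\Gamma$ to the \emph{downstream} component.
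\end{definition}

\begin{itemize}
\item[(H2)] Whenever $i\ne j$, $\kappa_i\kappa_j>0$ and $|\kappa_i|\le|\kappa_j|$, there is a cross-cut $\Gamma_{ij}$, disjoint from $B_1,\dots,B_k$, which for every $z\in Z$ is a gate for $\Psi_z$ with $B_i$ downstream and $B_j$ upstream.
\end{itemize}

Thus a pair of opposite signs needs no gate, an unequal pair of the same sign needs one, and an equal pair needs two. Our main result is the following.

\begin{theorem}[Stability]\label{thmst}
Let $k\ge1$, and assume {\rm(H1)} and {\rm(H2)}. Then $\M_\e$ is stable for all sufficiently small $\e$.
\end{theorem}

\begin{remark}
Let $Z=\{\bar z\}$. Suppose that $\bar z_i$ and $\bar z_j$ are separated by a streamline $\Gamma$ of $\Psi_{\bar z}$ that has no stagnation point and meets $\partial D$ transversally at both ends. Then there are gates in both directions. To see this, take a smooth field $Y$ near $\Gamma$, tangent to $\partial D$, with $Y\cdot\nabla\Psi_{\bar z}=1$. Move the point of $\Gamma$ with arclength $s$ along $Y$ for the time $\pm\eta s$, where $\eta>0$ is small. On the new arc, $d\Psi_{\bar z}/ds=\pm\eta$.
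\end{remark}

The next proposition shows that Theorem \ref{thmst} does not follow from the conservation laws.

\begin{proposition}[Saddle points]\label{saddle}
Assume {\rm(H1)}. Suppose that for some $i\ne j$ we have $\kappa_i\kappa_j>0$, and either $\kappa_i\neq\kappa_j$ or $\Pi^i_\e=\Pi^j_\e$. Let $\e$ be small and $\omega\in\M_\e$. Then every neighborhood of $\omega$ in $X$ contains functions $w^+,w^-,w^0\notin\M_\e$, with the same distribution as $\omega$, such that
\[
E(w^-)<E(w^0)=E(\omega)<E(w^+).
\]
\end{proposition}

Our last two theorems supply flows to which Theorem \ref{thmst} applies.

\begin{theorem}[Vessels]\label{thmv}
Let $D$ be bounded, and let $k$ and $\kappa_1,\dots,\kappa_k$ be arbitrary.
\begin{itemize}
\item[(i)] There are a harmonic polynomial $q$ and disks $B_i$ for which {\rm(H1)} and {\rm(H2)} hold.
\item[(ii)] Suppose that disks $B_i$ satisfy {\rm(H1)} for $q=0$. For each $\eta>0$ there is a harmonic polynomial $q$, with $|\nabla q|<\eta$ on every $B_i$, for which {\rm(H1)} and {\rm(H2)} hold.
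\item[(iii)] Suppose in addition that, for $q=0$, the set $Z$ is a single nondegenerate minimum point $\bar z$, and $\Psi_{\bar z}$ vanishes on finitely many disjoint cross-cuts that miss the disks. Suppose that any two vortices of the same sign are separated by at least two of these cross-cuts. Then there is a harmonic polynomial $q_0$ such that {\rm(H1)} and {\rm(H2)} hold for $q=sq_0$ and all small $s>0$.
\end{itemize}
\end{theorem}

Part (ii) covers all the configurations considered in \cite{W}. Part (iii) is modeled on a row of vortices of alternating signs, and says that an arbitrarily weak flux then suffices.

For the channels, fix a nonnegative $b\in C_c^\infty(\mathbb R)$ such that
\[
\Omega=\{0<x^2<1+b(x^1)\}
\]
contains a disk of radius $3$. For large $L$, a \emph{chamber} is a translate of $\Omega\cap\{|x^1|<2L\}$. Let $\alpha>0$.
\begin{itemize}
\item The \emph{row} is the channel $\{0<x^2<1+\sum_{i=1}^kb(x^1-4iL)\}$, with $q=0$ on the lower wall and $q=\alpha$ on the upper wall.
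\item The \emph{fork} is a channel in which one half-strip coming from the left splits into $k$ well-separated horizontal half-strips of unit width going to the right, with one chamber inserted in each branch. On its $k+1$ walls, counted from below, $q=0,\alpha,\dots,k\alpha$.
\end{itemize}

\begin{theorem}[Channels]\label{thmc}
For every sufficiently small $\alpha>0$ and every $L\geq L_0(\alpha)$, there are sets $B_i$, one in each chamber, such that {\rm(H1)} and {\rm(H2)} hold
\begin{itemize}
\item[(i)] in the row, provided that $|\kappa_i|>|\kappa_j|$ whenever $i<j$ and $\kappa_i\kappa_j>0$;
\item[(ii)] in the fork, with no condition on $\kappa_1,\dots,\kappa_k$.
\end{itemize}
\end{theorem}

In particular, any number of identical vortices can form a stable steady flow between impermeable walls. To our knowledge, these are the first steady flows of the conservative Euler equation that are proved to be stable while being saddle points of the energy on their isovortical surface, in a domain without continuous symmetry.

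The proof of Theorem \ref{thmst} follows the fluid of each vortex separately. A gate remains a gate when the velocity is slightly perturbed. Hence the fluid of a given vortex is confined to a certain region for as long as the solution stays near $\M_\e$, however long that is. Within this region, fluid that leaves its own vortex always lowers the energy. Conservation of energy then keeps the solution near $\M_\e$, which closes the argument. We borrow from Burton \cite{B2} the device of transporting an exact maximizer by the perturbed flow. The combination of a gap in the values of the stream function with the convexity of $E$ comes from Wang \cite{W}. What is new is that the gap is required only on the set that the fluid can reach.

We now compare with earlier work. The criteria of Arnol'd \cite{A} and Burton \cite{B2} apply to extremizers of conserved quantities. They lead to the stability of one concentrated vortex or of an opposite pair, proved for patches in \cite{CW1,CW2} and for general profiles in \cite{W}. The recent global persistence theorems of Cao--Wang \cite{CW3} concern the same two cases. For more vortices there are the spectral results of Long--Wang--Zeng \cite{LWZ} and the confinement theorem of Meyer \cite{Me}, which holds on a long but finite time interval. Wan \cite{Wan} proved stability of rotating patches under the assumption that the support stays near the patch. In our setting, the gates allow us to prove the required control of the support. Morgulis--Yudovich \cite{MY} adapted Arnol'd's method to vessels with inflow and outflow. Closest in spirit are the papers of Abe--Jeong--Yao \cite{AJY} on Lamb dipoles that move apart, and of Abe--Choi--Jeong--Qin \cite{ACJQ} on sign-changing perturbations of one dipole. They too combine a variational principle with the fact that shed vorticity is swept away. Here the vortices stay at fixed distances, and their interaction neither decays nor needs to be small.

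We do not settle Wang's question for a closed vessel. No gate exists there, because $\Psi_z$ vanishes at both ends of every cross-cut. Remark \ref{closed} states what our proof gives in that case. We also need $p>2$, in order to control the velocity pointwise, whereas \cite{W} allows every $p>1$.

Section 2 collects the tools, and Section 3 proves a stability criterion that does not involve concentration. Section 4 contains the proofs of Theorem \ref{thmst} and Proposition \ref{saddle}. Theorems \ref{thmv} and \ref{thmc} are proved in Section 5, and Theorem \ref{thmex} in Section 6.

\section{Preliminaries}

Poincar\'e's inequality holds in $D$, so $\G:L^2(D)\to H^1_0(D)$ is bounded, symmetric and strictly positive. Thus
\begin{equation}\label{convex}
E(u)-E(w)=\int_D(u-w)\psi_w\,dx+\frac12\int_D(u-w)\G(u-w)\,dx\ \ge\int_D(u-w)\psi_w\,dx
\end{equation}
for $u,w\in X$, with equality only if $u=w$.

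\begin{lemma}\label{ell}
For $f\in X$ we have $\G f\in C^1(\bar D)$ and $\|\G f\|_{W^{1,\infty}}\le C\|f\|$. If $f\in L^1\cap L^\infty(D)$, then $\nabla\G f$ is log-Lipschitz, with constant at most $C(\|f\|_{L^1}+\|f\|_{L^\infty})$.
\end{lemma}

\begin{proof}
We have $\|\G f\|_{H^1}\le C\|f\|_{L^2}\le C\|f\|$. The claims now follow from the classical local interior and boundary estimates, and from the embedding $W^{2,p}\subset C^1$; see \cite{GT,Y1}. The local constants are uniform, because $D$ consists of straight strips outside a bounded set.
\end{proof}

\begin{lemma}\label{exist}
Every $\omega_0\in L^1\cap L^\infty(D)$ is the initial vorticity of a solution.
\end{lemma}

\begin{proof}
Let $\Lambda$ bound $|\nabla\psi_\theta|$ for all $\theta$ with $\|\theta\|_{L^r}\le\|\omega_0\|_{L^r}$, $r=1,\infty$. Let $\mathcal S$ be the set of curves $\theta(t)$, $t\geq0$, that satisfy these two bounds and
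\[
\Big|\int_D(\theta(t)-\theta(s))\zeta\,dx\Big|\le\Lambda\|\omega_0\|_{L^1}\|\nabla\zeta\|_{L^\infty}|t-s|,\qquad\zeta\in C_c^\infty(D).
\]
This set is convex, and it is compact for weak $L^2$ convergence, locally uniform in $t$. For $\theta\in\mathcal S$, transport $\omega_0$ by $\nabla^\perp\psi_{\theta(t)}$. Since
\begin{equation}\label{dual}
\int_D\omega_0^t\,\zeta\,dx=\int_D\omega_0(a)\,\zeta(\Phi_t(a))\,da,
\end{equation}
this defines a map of $\mathcal S$ into itself.

We check that the map is continuous. If $\theta_n\to\theta$ in $\mathcal S$, the velocities converge locally uniformly on $[0,\infty)\times\bar D$, by Lemma \ref{ell}. Hence the stopped paths from $a$ converge, provided that the limiting path either never reaches $\partial D$ or does so at a point where the outward normal velocity is positive. The remaining points $a$ form a null set. Indeed, only the vessel needs to be considered. If such a point has $\tau(a)\in(j\ell,(j+1)\ell]$, then during this interval it approaches $\partial D$ at speed at most $o(1)$ as $\ell\to0$. So $\Phi_{j\ell}(a)$ is within $o(\ell)$ of $\partial D$. These points have measure $o(\ell)$, and summing over $j\le T/\ell$ gives $o(1)$ for each $T$. Continuity now follows from \eqref{dual}.

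The Schauder--Tychonoff theorem gives a fixed point. It remains to show that $t\mapsto f^t$ is continuous in $X$ for $f\in X$. By density we may take $f\in C_c(D)$. The curve is weakly continuous in $L^2$. Its $L^2$ norm is continuous too, since the particles that leave during a time $\ell$ have measure $O(\ell)$. It is therefore continuous in $L^2$. Being uniformly bounded, with bounded support on bounded time intervals, it is continuous in $X$.
\end{proof}

Given a solution, with particle paths $\Phi_t$, define for $f\in X$
\begin{equation}\label{Et}
\mathcal E_t(f)=E(f^t)+\int_{\{\tau\le t\}}f(a)\,q(\Phi_t(a))\,da .
\end{equation}
The last term accounts for fluid that has left the vessel. By Lemma \ref{ell}, uniformly in $t$ and in the solution,
\begin{equation}\label{lip}
|\mathcal E_t(f)-\mathcal E_t(g)|\le C(1+\|f\|+\|g\|)\|f-g\| .
\end{equation}

\begin{lemma}\label{energy}
Every solution satisfies $\mathcal E_t(\omega_0)=E(\omega_0)$ for all $t\ge0$.
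\end{lemma}

\begin{proof}
Put $\varphi=\frac12(\psi_{\omega(t)}+\psi_{\omega(s)})$. Since $\G$ is symmetric and $\varphi=q$ on $\partial D$,
\[
\mathcal E_t(\omega_0)-\mathcal E_s(\omega_0)=\int_D\omega_0(a)\big[\varphi(\Phi_t(a))-\varphi(\Phi_s(a))\big]da .
\]
For $r$ between $s$ and $t$, the derivative of $\varphi(\Phi_r(a))$ is $0$ if $r>\tau(a)$. If $r<\tau(a)$, it equals
\[
\nabla\varphi\cdot\nabla^\perp\psi_{\omega(r)}=\nabla(\varphi-\psi_{\omega(r)})\cdot\nabla^\perp\psi_{\omega(r)} .
\]
This tends to $0$ uniformly as $t\to s$, by Lemma \ref{ell}. Hence $t\mapsto\mathcal E_t(\omega_0)$ has derivative zero everywhere.
\end{proof}

\begin{lemma}\label{rearr}
Let $f\ge0$ be bounded, with $|\{f>0\}|<\infty$, and let $V\subset\mathbb R^2$ be a bounded measurable set with $|V|\ge|\{f>0\}|$.
\begin{itemize}
\item[(i)] Some rearrangement of $f$ vanishes outside $V$.
\item[(ii)] For $g\in L^\infty(V)$, the integral $\int_Vwg\,dx$ attains its maximum among such rearrangements $w$.
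\end{itemize}
\end{lemma}

\begin{proof}
See \cite[Lemma 4 and Theorems 1 and 4]{B1}.
\end{proof}

\section{A general stability criterion}

In this section the sets $B_i$ and the signs $\sigma_i$ are as before. The profiles $\Pi^1,\dots,\Pi^k$ are arbitrary nonnegative bounded functions with $0<|\{\Pi^i>0\}|\le|B_i|$. We define $\K$, $\M$ and $A_{\omega,i}$ from them as in Section 1.3, and put $E_*=\sup_\K E$.

\begin{theorem}\label{crit}
For each $i$, let $\mathcal F_i$ be a finite family of cross-cuts. Suppose that each $\Gamma\in\mathcal F_i$ is a gate for every $\psi_\omega$, $\omega\in\M$, with $B_i$ contained in the downstream component. Let $R_i$ be the intersection of the closures of these components, with $R_i=\bar D$ if $\mathcal F_i$ is empty. Assume that for some $\gamma>0$,
\begin{equation}\label{gap}
\operatorname*{ess\,inf}_{A_{\omega,i}}\sigma_i\psi_\omega\ \ge\ \sup_{R_i\setminus B_i}\sigma_i\psi_\omega+\gamma
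\qquad\text{for all }\omega\in\M\text{ and all }i .
\end{equation}
Then $\M$ is a stable set of steady solutions. Moreover, if $\dist(\omega_0,\M)<\delta$ and $\delta$ is small, then
\begin{equation}\label{loss}
\sum_i\int_{\{a\in B_i:\ \Phi_t(a)\notin B_i\}}|\omega_0(a)|\,da\le C\delta\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

We first record two facts that need neither the gates nor \eqref{gap}.

\begin{lemma}[Compactness]\label{comp}
Every sequence $w_n\in\K$ with $E(w_n)\to E_*$ has a subsequence that converges in $X$ to an element of $\M$. In particular, $\M$ is nonempty and compact.
\end{lemma}

\begin{proof}
Along a subsequence, $w_n$ converges weakly in $L^p$ to some $u$. By Lemma \ref{ell}, $\G w_n\to\G u$ uniformly on each $B_i$, so $E(u)=E_*$. By Lemma \ref{rearr}, some $w\in\K$ maximizes $\int w\psi_u$ over $\K$. Then $\int(w-u)\psi_u\ge0$, while $E(w)\le E(u)$. So \eqref{convex} is an equality, and $u=w\in\M$. Since $\|w_n\|_{L^p}=\|u\|_{L^p}$, the convergence is strong in $L^p$. The supports are uniformly bounded, so it is strong in $X$.
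\end{proof}

\begin{lemma}\label{stead}
If $\omega\in\M$ is supported in the interior of $\bigcup B_i$, then it is steady.
\end{lemma}

\begin{proof}
Let $\Theta_s$ be the flow of $\nabla^\perp\zeta$, where $\zeta\in C_c^\infty(D)$. For small $|s|$ we have $\omega\circ\Theta_s^{-1}\in\K$. By \eqref{convex}, $s\mapsto\int\omega\,(\psi_\omega\circ\Theta_s)\,dx$ has a local maximum at $0$. Differentiation gives \eqref{steady}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Every point of $\partial B_i$ is a limit of points of $R_i\setminus B_i$. By \eqref{gap} and the continuity of $\psi_\omega$, each $\omega\in\M$ therefore vanishes near $\partial B_i$. By Lemma \ref{stead} it is steady.

Using Lemmas \ref{ell} and \ref{comp}, choose $\rho\in(0,1)$ with the following properties. If $\omega^*\in\M$ and $\|u-\omega^*\|\le2\rho$, then all the given cross-cuts are gates for $\psi_u$, with the same downstream components, and
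\begin{equation}\label{near}
\|\psi_u-\psi_{\omega^*}\|_{L^\infty}\le\gamma/4 .
\end{equation}

Let $0<\delta<\rho$. Consider a solution with $\|\omega_0-\bar\omega\|<\delta$ for some $\bar\omega\in\M$, and a time $t$ such that
\begin{equation}\label{boot}
\dist(\omega(s),\M)\le\rho\qquad\text{for }0\le s\le t .
\end{equation}
We shall improve this bound at time $t$. The constants below do not depend on $t$, $\delta$ or the solution.

\smallskip
\emph{Step 1. Confinement.} We claim that
\begin{equation}\label{conf}
\Phi_t(B_i)\subset R_i .
\end{equation}
Let $\Gamma\in\mathcal F_i$ and $a\in B_i$. The path from $a$ starts downstream of $\Gamma$. Suppose that it reaches $\Gamma$ for the first time at some $s\le t$ with $s<\tau(a)$. Then the component of its velocity normal to $\Gamma$, counted in the downstream direction, is nonpositive at that moment. This is impossible, since by \eqref{boot} $\Gamma$ is a gate for $\psi_{\omega(s)}$. So up to time $t$ the path stays in the downstream component, or stops at a point of its closure. This proves \eqref{conf}.

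\smallskip
\emph{Step 2. The transported maximizer.} Let $w=\bar\omega^t$ be the result of transporting $\bar\omega$ along the paths of the perturbed solution. Then
\begin{equation}\label{foll}
\|w-\omega(t)\|\le\|\bar\omega-\omega_0\|<\delta .
\end{equation}
By \eqref{lip} and Lemma \ref{energy},
\begin{equation}\label{low}
\mathcal E_t(\bar\omega)\ge\mathcal E_t(\omega_0)-C\delta=E(\omega_0)-C\delta\ge E_*-C\delta .
\end{equation}
Write $A_i=A_{\bar\omega,i}$, and define
\[
S_i=\{a\in A_i:\Phi_t(a)\notin B_i\},\qquad m=\sum_i\int_{S_i}|\bar\omega|\,da .
\]
The set $S_i$ includes the particles of $A_i$ that have left $D$. We have
\[
w=\sum_i(w_i'+w_i''),\qquad w_i'=(\bar\omega\mathbf 1_{A_i\setminus S_i})^t,\qquad w_i''=(\bar\omega\mathbf 1_{S_i})^t .
\]

\smallskip
\emph{Step 3. Returning the lost fluid.} By \eqref{boot} and \eqref{foll}, there is $\omega^*\in\M$ with $\|w-\omega^*\|\le2\rho$. Its core $A_{\omega^*,i}$ has measure $|A_i|$, while $\{w_i'\ne0\}$ has measure $|A_i|-|S_i|$. Hence
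\[
|A_{\omega^*,i}\setminus\{w_i'\ne0\}|\ge|S_i| .
\]
By Lemma \ref{rearr} there is a function $v_i$, vanishing outside this set, such that $\sigma_iv_i$ is a rearrangement of $|\bar\omega|\mathbf 1_{S_i}$. The functions $w_i'$ and $v_i$ live on disjoint subsets of $B_i$, so
\[
\tilde w:=\sum_i(w_i'+v_i)\in\K .
\]
By \eqref{convex},
\[
E(\tilde w)\ge E(w)+\sum_i\int_D(v_i-w_i'')\psi_w\,dx .
\]
Subtract \eqref{Et} with $f=\bar\omega$, and recall that $\psi_w=q$ on $\partial D$. This gives
\[
E(\tilde w)-\mathcal E_t(\bar\omega)\ge\sum_i\Big(\int_D|v_i|\,\sigma_i\psi_w\,dx-\int_{S_i}|\bar\omega(a)|\,\sigma_i\psi_w(\Phi_t(a))\,da\Big).
\]
In the first integral $\psi_w$ is evaluated on $A_{\omega^*,i}$. In the second it is evaluated on $R_i\setminus B_i$, by \eqref{conf}. The two weights have the same mass. By \eqref{gap} and \eqref{near}, the sum is at least $\gamma m/2$. Together with \eqref{low}, we obtain
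\begin{equation}\label{key}
E_*\ge E(\tilde w)\ge E_*-C\delta+\frac\gamma2m .
\end{equation}

\smallskip
\emph{Step 4. Conclusion.} By \eqref{key}, $m\le C\delta$. Since $\|w-\tilde w\|_{L^1}\le2m$ and $\|w-\tilde w\|_{L^\infty}\le C$, it follows that $\|w-\tilde w\|\le C\delta^{1/p}$. Also $E(\tilde w)\ge E_*-C\delta$. With \eqref{foll} this yields
\[
\dist(\omega(t),\M)\le\beta(\delta):=\delta+C\delta^{1/p}+\sup\big\{\dist(u,\M):u\in\K,\ E(u)\ge E_*-C\delta\big\}.
\]
By Lemma \ref{comp}, $\beta(\delta)\to0$ as $\delta\to0$. Take $\delta$ so small that $\beta(\delta)<\rho$. The continuous function $\dist(\omega(t),\M)$ then has no first time at which it equals $\rho$. So \eqref{boot} holds for all $t$, and hence so do the bounds $\dist(\omega(t),\M)\le\beta(\delta)$ and $m\le C\delta$. The first is stability. The second gives \eqref{loss}, since $\|\omega_0-\bar\omega\|_{L^1}<\delta$.
\end{proof}

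\section{Proofs of Theorem \ref{thmst} and Proposition \ref{saddle}}

In this section we use Theorem \ref{thmex}. We write $\lambda=\frac1{2\pi}\ln\frac1\e$, and $C$ denotes constants independent of $\e$ and of $\omega\in\M_\e$. Let $J_i$ be the set of indices $j\ne i$ with $\kappa_i\kappa_j>0$ and $|\kappa_j|\ge|\kappa_i|$.

\begin{lemma}[Separation]\label{sep}
Assume {\rm(H1)}, and put $T_i=\bar D\setminus\big(B_i\cup\bigcup_{j\in J_i}B_j\big)$. For small $\e$ and all $\omega\in\M_\e$,
\[
\operatorname*{ess\,inf}_{A_{\omega,i}}\sigma_i\psi_\omega\ge\sup_{T_i}\sigma_i\psi_\omega+1 .
\]
\end{lemma}

\begin{proof}
By \eqref{core} and \eqref{psi}, the left side is at least $a_i\lambda-C$.

For small $\e$ the cores lie in a fixed compact subset of the interior of $\bigcup B_l$. Thus $|\G\omega|\le C$ on each $\partial B_l$. Outside $\bigcup B_l$ the function $\G\omega$ is bounded and harmonic, and it vanishes on $\partial D$. The maximum principle gives $|\psi_\omega|\le C$ there.

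Now let $j\notin J_i\cup\{i\}$. If $\sigma_j=-\sigma_i$, then \eqref{psi} gives $\sigma_i\psi_\omega\le C$ on $B_j$. Otherwise $|\kappa_j|<|\kappa_i|$, and \eqref{psi} gives $\sigma_i\psi_\omega\le a_j\lambda+C$ on $B_j$. Since $\lambda\to\infty$ and $a_l\to|\kappa_l|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmst}]
Let $\mathcal F_i=\{\Gamma_{ij}:j\in J_i\}$. The function $\nabla_xG(x,y)$ is continuous on the compact sets $\Gamma_{ij}\times B_l$. By Theorem \ref{thmex}, for each $\omega\in\M_\e$ there is therefore $z\in Z$ with
\[
\sup_{\Gamma_{ij}}|\nabla\psi_\omega-\nabla\Psi_z|=o(1)\qquad\text{as }\e\to0,
\]
uniformly in $\omega$. The derivative of $\Psi_z$ along $\Gamma_{ij}$ is bounded away from zero, uniformly for $z$ in the compact set $Z$. So for small $\e$, $\Gamma_{ij}$ is a gate for every $\psi_\omega$, with $B_i$ downstream and $B_j$ upstream. In particular $R_i\setminus B_i\subset T_i$. Lemma \ref{sep} gives \eqref{gap} with $\gamma=1$, and Theorem \ref{crit} applies.
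\end{proof}

\begin{remark}\label{closed}
The gates enter the stability estimate only through Step 1. Under (H1) alone, and so also in a closed vessel, the same estimate holds until a particle of some core $A_{\bar\omega,i}$ first reaches a set $B_j$ with $j\in J_i$. Such a passage is thus the only way in which stability can fail.
\end{remark}

\begin{proof}[Proof of Proposition \ref{saddle}]
By Theorem \ref{thmex}, there is a disk $N\subset B_i$ near $\partial B_i$ that is at positive distance from the supports of all elements of $\M_\e$. We first construct $w^+$, vanishing on $N$.

Suppose that $|\kappa_i|<|\kappa_j|$, as we may if $\kappa_i\neq\kappa_j$. Choose a disk in $B_j$ on which $\omega=0$ and which lies within distance $C\e$ of $\xi_j$. On this disk,
\[
\sigma_i\psi_\omega\ge a_j\lambda-C>\sup_{B_i}\sigma_i\psi_\omega
\]
by \eqref{psi}. Translate an arbitrarily small piece of the $i$-th core into it. By \eqref{convex}, the energy increases strictly.

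Suppose instead that $\Pi^i_\e=\Pi^j_\e$. Dilate the $i$-th core about $\xi_i$ by the factor $\sqrt{1+s}$, and the $j$-th core about $\xi_j$ by $\sqrt{1-s}$, keeping the values of the vorticity. This preserves the distribution of $\omega$. Let
\[
e_l=-\frac1{4\pi}\int_{B_l}\int_{B_l}\ln|x-y|\,\omega(x)\omega(y)\,dxdy .
\]
By \eqref{core}, $e_l\ge\frac12a_l^2\lambda-C$. The energy of the dilated function is $(1+s)^2e_i+(1-s)^2e_j$ plus a smooth function of $s$ whose second derivative at $0$ is bounded by $C$. So its second derivative at $0$ is positive for small $\e$, and it exceeds $E(\omega)$ for some arbitrarily small $s$.

Finally, take a square $Q\subset B_i\setminus N$ on which $\omega\not\equiv0$, so small that it can be translated into $N$. For $\theta\in[0,1]$, let $P_\theta$ be the operation that moves, by this translation, the part of a function lying in the left-hand fraction $\theta$ of $Q$. Then $w^-=P_1\omega$ belongs to $\K_\e\setminus\M_\e$, so $E(w^-)<E(\omega)$. If $w^+$ is close enough to $\omega$, then $E(P_1w^+)<E(\omega)<E(P_0w^+)$. Hence some $w^0=P_\theta w^+$ has energy $E(\omega)$. It differs from $w^+$, so it does not vanish on $N$, and it is not in $\M_\e$. All three functions are as close to $\omega$ as we wish if $Q$ is small.
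\end{proof}

\section{Proofs of Theorems \ref{thmv} and \ref{thmc}}

\subsection{Vessels}
We write $\partial_\Gamma$ for the arclength derivative along an oriented cross-cut, and $W_0$ for the Kirchhoff--Routh function with $q=0$.

\begin{lemma}\label{runge}
Let finitely many closed disks $B_i\subset D$ and oriented cross-cuts be given, all pairwise disjoint. Let $q_i$ be harmonic polynomials, and let $\Lambda,\eta>0$. Then there is a harmonic polynomial $q$ with $|\nabla q-\nabla q_i|<\eta$ on each $B_i$ and $|\partial_\Gamma q-\Lambda|<\eta$ on each cross-cut.
\end{lemma}

\begin{proof}
The union of the disks and arcs is a compact subset of $\mathbb C$ with connected complement. By Mergelyan's theorem \cite[Theorem 20.5]{R}, every function that is continuous on such a set and holomorphic in its interior is a uniform limit of polynomials. Apply this to the function equal to $\partial_{x^1}q_i-\sqrt{-1}\,\partial_{x^2}q_i$ on $B_i$, and to $\Lambda$ times the conjugate of the unit tangent on the arcs. Take for $q$ the real part of a primitive of the approximating polynomial.
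\end{proof}

\begin{proof}[Proof of Theorem \ref{thmv}]
Given disjoint closed disks $B_i$, choose disjoint cross-cuts $\Gamma_i$ that miss the disks, such that $\Gamma_i$ separates $B_i$ from the others. Orient $\Gamma_i$ so that $\partial_\Gamma\psi>0$ means flow toward $B_i$. Choose $\Lambda$ with
\[
\Lambda>1+\Big|\sum_l\kappa_l\nabla_xG(x,z_l)\Big|\qquad\text{for all }x\in\bigcup\Gamma_i,\ z_l\in B_l .
\]
For $\eta<1$ and any $q_i$, the polynomial of Lemma \ref{runge} satisfies (H2) with $\Gamma_{ij}=\Gamma_i$. On $\prod B_i$, the function $W$ differs from
\[
W_1(z)=W_0(z)-\sum_i\kappa_iq_i(z_i)
\]
by a constant plus $O(\eta)$. So (H1) holds for small $\eta$, provided that it holds for $W_1$. Taking $q_i=0$ proves (ii).

For (i), recall that $\Delta H=\frac2\pi e^{4\pi H}$ in a simply-connected domain, as one sees by mapping onto the disk. Hence $\Delta H\to+\infty$ at $\partial D$. Place $\bar z_1,\dots,\bar z_k$ close to $k$ distinct boundary points. Let $\kappa_iq_i$ be the sum of the linear part and the trace-free quadratic part of the Taylor expansion of $W_0$ at $\bar z$ in the variable $z_i$. Then $\bar z$ is a critical point of $W_1$. The diagonal blocks of its Hessian are $\frac14\kappa_i^2\Delta H(\bar z_i)$ times the identity. The other blocks stay bounded, because $G$ is smooth on $\bar D\times\bar D$ away from the diagonal. So the Hessian is positive definite if the points are close enough to $\partial D$, and $W_1$ satisfies (H1) on small disks.

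For (iii), the components into which the given cross-cuts divide $D$ are the vertices of a tree, whose edges are the cross-cuts. Color the vertices alternately black and white, and orient each cross-cut so that $\partial_\Gamma\psi>0$ means flow from black to white. Let $q_0$ be given by Lemma \ref{runge} with $q_i=0$ and $\Lambda=1$, and let $q=sq_0$. As $s\to0$ the minimum points $z$ of $W$ tend to $\bar z$, so (H1) holds. They satisfy $|\nabla W_0(z)|\le Cs\eta$. By nondegeneracy $|z-\bar z|\le Cs\eta$, with $C$ independent of $\eta$ and $s$. Since $\sum\kappa_lG(\cdot,\bar z_l)$ vanishes on the cross-cuts,
\[
\partial_\Gamma\Psi_z\ge s(1-\eta)-Cs\eta>0
\]
on each of them, once $\eta$ is fixed small enough. So all of them are gates. The path in the tree between two vortices of the same sign has at least two edges, and consecutive edges are crossed by the flow in opposite directions. This gives (H2).
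\end{proof}

\subsection{Channels}

\begin{proof}[Proof of Theorem \ref{thmc}]
Let $G_\Omega$ and $H_\Omega$ be the Green and Robin functions of $\Omega$, and let $d(x)=\dist(x,\partial\Omega)$. The conformal radius $e^{-2\pi H_\Omega}$ lies between $d$ and $4d$, by the Schwarz lemma and Koebe's theorem. The set $\{d\ge3/4\}$ is compact. Let $B\subset\Omega$ be the closure of a smooth bounded domain containing it. The conformal radius is less than $3$ on $\partial B$, and is at least $3$ at some point of $B$. Thus
\begin{equation}\label{well}
\min_BH_\Omega<\min_{\partial B}H_\Omega .
\end{equation}
Let $B_i=c_i+B$ be the copy of $B$ in the $i$-th chamber.

Let $y\in B_i$. Compare $G$ with the Green function of the complement of the wall segment $c_i+[-1,1]\times\{0\}$. This shows that $G(x,y)\le C$ when $\dist(x,B_i)\ge1$, with $C$ independent of $L$.

In coordinates centered at $c_i$, the chamber contains the rectangles
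\[
\{|x^1\mp L|<L/2,\ 0<x^2<1\}.
\]
Let a harmonic function be bounded by $C$ on one of them and vanish on its horizontal sides. By separation of variables, the function and its gradient are $O(\mu)$ on the middle segment $\{x^1=\pm L\}$, where $\mu=e^{-\pi L/2}$. We apply this to $G(\cdot,y)$ and to $G_\Omega(\cdot-c_i,y-c_i)$. By the maximum principle, $G(\cdot,y)=O(\mu)$ outside the part of the chamber between the two segments. Inside that part, the two Green functions differ by $O(\mu)$. Since $0\le q\le k\alpha$, we obtain
\[
W(z)=\frac12\sum_i\kappa_i^2H_\Omega(z_i-c_i)+O(\alpha)+O(\mu)\qquad\text{on }\prod B_i .
\]
By \eqref{well}, (H1) holds for small $\alpha$ and large $L$.

Let $\Gamma_i$ be the segment $\{x^1=-L\}$ of the $i$-th chamber. After subtraction of a constant, $\Psi_z-\alpha x^2$ vanishes on the horizontal sides of the surrounding rectangle and is bounded there uniformly in $L$. Therefore $\partial_{x^2}\Psi_z=\alpha+O(\mu)>0$ on $\Gamma_i$ if $L\geq L_0(\alpha)$. So $\Gamma_i$ is a gate, crossed from left to right, with $B_i$ downstream. In the row, $B_j$ is upstream of $\Gamma_i$ for every $j<i$. In the fork, it is upstream for every $j\ne i$. In both cases (H2) holds with $\Gamma_{ij}=\Gamma_i$.
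\end{proof}

\section{Proof of Theorem \ref{thmex}}

By Lemma \ref{comp}, $\M_\e$ is nonempty and compact. Fix $\omega\in\M_\e$, and put $\omega_i=\omega\mathbf 1_{B_i}$ and $\lambda=\frac1{2\pi}\ln\frac1\e$. The constants below do not depend on $\e$ or $\omega$. As in \cite{T}, we compare $\omega$ with a sum of radial vortices.

\subsection{The stream function}
Define
\[
U_i(x)=\frac1{2\pi}\int\ln\frac\e{|x-y|}\,|\omega_i(y)|\,dy .
\]
Then
\begin{gather}
\sigma_i\psi_\omega=a_i\lambda+U_i+O(1)\quad\text{on }B_i,\label{dec1}\\
E(\omega)=\frac12\sum_i\Big(a_i^2\lambda+\int U_i|\omega_i|\,dx\Big)+F(\omega),\label{dec2}
\end{gather}
where
\[
F(\omega)=\sum_{i<j}\iint G(x,y)\omega_i(x)\omega_j(y)\,dxdy-\frac12\sum_i\iint h(x,y)\omega_i(x)\omega_i(y)\,dxdy+\int q\omega\,dx
\]
is uniformly bounded on $\K_\e$. By \eqref{profile}, for all $x$,
\begin{equation}\label{pos}
\frac1{2\pi}\int\ln_+\frac\e{|x-y|}\,|\omega_i(y)|\,dy\le\frac M4 .
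\end{equation}

Take $z\in Z$, and let $w=\sum\sigma_i\Pi^i_\e(\cdot-z_i)$, which belongs to $\K_\e$ for small $\e$. Its cores have diameter at most $2\e$, so $E(w)\ge\frac12\sum a_i^2\lambda-C$. Since $E(\omega)\ge E(w)$, \eqref{dec2} and \eqref{pos} show that $\int U_i|\omega_i|\ge-C$ for each $i$. Hence there is $\xi_i\in B_i$ with $U_i(\xi_i)\ge-C$. Using \eqref{pos} again, we get
\begin{equation}\label{tail}
\int\ln_+\frac{|y-\xi_i|}\e\,|\omega_i(y)|\,dy\le C .
\end{equation}
The triangle inequality gives
\[
\Big|\ln_+\frac{|x-y|}\e-\ln_+\frac{|x-\xi_i|}\e\Big|\le\ln2+\ln_+\frac{|y-\xi_i|}\e .
\]
Together with \eqref{pos} and \eqref{tail}, this yields
\[
\Big|U_i(x)+\frac{a_i}{2\pi}\ln_+\frac{|x-\xi_i|}\e\Big|\le C .
\]
In view of \eqref{dec1}, this is \eqref{psi}.

\subsection{Size of the vortex cores}
Let $V=\{x\in B_i:|x-\xi_i|<2\e\}$. Since $\partial B_i$ is smooth, $|V|>\pi\e^2\ge|A_{\omega,i}|$ for small $\e$. Let $S$ be the part of $A_{\omega,i}$ on which $\sigma_i\psi_\omega<\inf_V\sigma_i\psi_\omega$. It is disjoint from $V$, so $|V\setminus A_{\omega,i}|>|S|$. If $|S|>0$, we could move the vorticity on $S$ into $V\setminus A_{\omega,i}$ by Lemma \ref{rearr}, and by \eqref{convex} the energy would increase. Therefore
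\[
\sigma_i\psi_\omega\ge\inf_V\sigma_i\psi_\omega\ge a_i\lambda-C\qquad\text{a.e. on }A_{\omega,i}.
\]
Comparing this with \eqref{psi} gives \eqref{core}.

\subsection{Limiting location of the vortex cores}
Riesz's inequality \cite[Theorem 3.7]{LL} states that $\iint f(x)g(x-y)f(y)\,dxdy$, for nonnegative $f$ and $g$, does not decrease when both are replaced by their symmetric decreasing rearrangements. Apply it with $f=|\omega_i|$ and $g(x)=\ln_+(\operatorname{diam}B_i/|x|)$. It shows that the sum in \eqref{dec2} is at least as large for $w$ as for $\omega$. Hence $F(\omega)\ge F(w)$.

Take any sequence $\e\to0$ and any maximizers for which $(\xi_1,\dots,\xi_k)$ converges, say to $z'$. By \eqref{core}, $F(\omega)\to-W(z')$, while $F(w)\to-W(z)$. So $W(z')\le W(z)$, which means that $z'\in Z$. This proves the last assertion of the theorem. By (H1), the cores lie in a compact subset of the interior of $\bigcup B_i$ when $\e$ is small. Lemma \ref{stead} then shows that every $\omega\in\M_\e$ is steady. \qed

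\end{document}
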